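\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bs}{\mathbf s}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Hecke algebras and derived equivalences]{Hecke algebras and derived
equivalences for finite odd-dimensional orthogonal groups}
\author{Claude}
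\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Liu and Zhang that the blocks of
$\SO_{2n+1}(q)$, $q$ odd, satisfy Brou\'e's abelian defect group conjecture at
linear primes. By Bonnaf\'e--Dat--Rouquier, the issue is the isolated blocks.
We show that at an odd linear prime each of these, whatever its defect group,
is splendidly Morita equivalent to a unipotent block of a product of two
orthogonal groups. The equivalence is obtained by matching generators of two
Hecke algebras. The theorem then follows from the earlier results on unipotent
blocks.
\end{abstract}

\maketitle

\section*{Introduction}

The following conjecture predicts that a block with abelian defect groups is
determined, up to derived equivalence, by local data.

\begin{conjecture}[Brou\'e \cite{Br}]
A block of a finite group $G$ with an abelian defect group $D$ has the same
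bounded derived category as its Brauer correspondent in $N_G(D)$.
\end{conjecture}

Chuang and Rouquier \cite{CR} established it for $\GL_n(q)$ in non-defining
characteristic. Building on work of Livesey \cite{Li}, Dudas, Varagnolo and
Vasserot \cite{DVV1,DVV2} settled the unipotent blocks of $\GU_n(q)$,
$\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ at linear primes. For $\SO_{2n+1}(q)$ this
leaves a gap, because the reduction theorem of \cite{BDR} ends at isolated
blocks, and these need not be unipotent. Li, Liu and Zhang \cite{LLZ} closed
the gap. They construct a Kac--Moody categorical action on quadratic unipotent
representations, determine its eigenvalues by means of Brauer trees, and
develop a theory of isolated RoCK blocks.

\smallskip

We fix an $\ell$-modular system $(K,\cO,k)$ with $\cO$ complete, $k$
algebraically closed and $K$ large enough. The prime power $q$ is always odd.
We call $\ell$ \emph{linear} if $\ell\nmid q$ and $q$ has odd order modulo
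$\ell$; this includes $\ell=2$. Our aim is a new proof of the main theorem of
\cite{LLZ}.

\begin{thmA}
Let $q$ be odd and let $\ell$ be a linear prime. Every $\ell$-block of
$\SO_{2n+1}(q)$ with abelian defect groups is derived equivalent to its Brauer
correspondent, both over $\cO$ and over $k$.
\end{thmA}

Instead of extending the unipotent theory to isolated blocks, we show that
isolated blocks are already equivalent to unipotent ones. Write
$G_n=\SO_{2n+1}(q)$ and $n=n_++n_-$. The groups
\[
G=G_n\qquad\text{and}\qquad G'=G_{n_+}\times G_{n_-}
\]
have Levi subgroups with a common factor $S=\GL_{a_+}(q)\times\GL_{a_-}(q)$,
whose complementary factors carry matching cuspidal characters of defect zero.
These data give idempotents $e\in\cO G$ and $e'\in\cO G'$ commuting with $S$
(see \S\ref{ss:idem} and \S\ref{s:compare}).

\begin{thmB}
Let $\ell$ be an odd linear prime. There is an $\cO$-algebra isomorphism
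$e\cO Ge\to e'\cO G'e'$ which sends $ge$ to $ge'$ for all $g\in S$.
\end{thmB}

Both algebras are generated by $S$ and a few double coset operators. We never
compute the relations among these operators over $\cO$. To see that they are
the same on both sides we may work over $K$, where everything is expressed
through intertwiners between cuspidal representations. The relations among the
intertwiners involve only $S$ and two parameters.

A degree computation then shows that the relative trace of $e$ from $S$ to $G$
is invertible in the blocks concerned. This one fact provides both a
progenerator and the control of vertices needed for the next result.

\begin{thmC}
Let $\ell$ be an odd linear prime, and let $s\in\Sp_{2n}(q)$ satisfy $s^2=1$,
with $(\pm1)$-eigenspaces of dimensions $2n_\pm$. The sum of the blocks of
$\cO G_n$ with semisimple label $s$ is splendidly Morita equivalent to the sum
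of the unipotent blocks of $\cO(G_{n_+}\times G_{n_-})$.
\end{thmC}

A splendid equivalence carries the Brauer correspondent along, so Theorem~A
follows from the unipotent case. We quote that case as
Theorem~\ref{thm:unip} and do not reprove it. The passage from unipotent to
isolated blocks, which is the subject of \cite{LLZ}, is proved here in full.
It uses no result of \cite{LLZ}, no categorical action, no Brauer tree, no RoCK
block and no classification of blocks.

\smallskip

Several ingredients come from earlier work. The calculus of intertwiners is
that of Howlett and Lehrer \cite{HL1,HL2}. That projective modules at linear
primes arise by Harish-Chandra induction from general linear factors goes back
to Gruber and Hiss \cite{GH}. Relative traces are used as in Higman's
criterion, and Puig's work on primes dividing $q-1$ \cite{Pu} is the model for
an equivalence of this kind. A Morita equivalence of the shape of Theorem~C was
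conjectured by Brou\'e, as is recalled in \cite{LLZ}; see \cite{En} for the
level of characters. Eteve \cite{Et} has constructed a general categorical
Jordan decomposition from monodromic Hecke categories and categorical traces,
refining \cite{LY}. We therefore claim no priority for the mere existence of
such a Morita equivalence. What we add is that, at linear primes, a splendid
one comes from an elementary computation in the group algebra.

\smallskip

Section~\ref{s:prelim} states the results that we quote.
Section~\ref{s:inter} describes the generators of $e\cO Ge$ and the relations
among the intertwiners. Theorem~B is proved in Section~\ref{s:compare}, and
Theorems~C and~A in Section~\ref{s:broue}.

\section{Representations of finite groups}\label{s:prelim}

This section fixes notation and lists the external results used later.

\subsection{Splendid equivalences}
A Morita or Rickard equivalence between blocks is \emph{splendid} if it is
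given by $\ell$-permutation bimodules whose indecomposable summands have
twisted diagonal vertices.

\begin{theorem}[{\cite[Theorems 1.1, 1.3(d), 1.6(a)]{BP}}]\label{thm:BP}
Splendidly equivalent blocks over $\cO$ have isomorphic defect groups and
Morita equivalent Brauer correspondents.
\end{theorem}

So the conjecture holds for one of two such blocks if it holds for the other.
It also passes to tensor products of blocks, since derived equivalences do
\cite{Ri}.

\subsection{Finite reductive groups}
For a subgroup $U$ of order prime to $\ell$ put $e_U=|U|^{-1}\sum_{u\in U}u$.
The central idempotent of an irreducible character $\chi$ is $e_\chi$.

Let $G$ be a finite reductive group and $s$ a semisimple $\ell'$-element of the
dual group. Let $e_s^G$ be the sum of the $e_\chi$ for which the semisimple
label of $\chi$ has $\ell'$-part conjugate to $s$. Then $e_s^G\in\cO G$, and
every block of $\cO Ge_s^G$ contains a character of the Lusztig series
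$\cE(G,s)$ \cite[Theorem 9.12]{CE}. We use freely that Harish-Chandra induction
preserves semisimple labels.

\begin{theorem}[{\cite[Theorem 7.7]{BDR}}]\label{thm:BDR}
Suppose that the centralizer of $s$ in the dual algebraic group is connected.
Let $L$ be the finite group dual to the smallest Levi subgroup containing this
centralizer. Then $\cO Ge_s^G$ and $\cO Le_s^L$ are splendidly Rickard
equivalent.
\end{theorem}

Now let $G$ be split, with $BN$-pair $(B,N)$. The parabolic subgroups and Levi
complements considered in Sections~\ref{s:inter} and~\ref{s:compare} all
contain the split torus. We recall a standard form of the Mackey formula.

\begin{lemma}\label{lem:mackey}
Let $P=LU$ and $P'=L'U'$ be parabolic subgroups, and let $\lambda,\lambda'$ be
cuspidal irreducible characters of $L,L'$. If
$e_{\lambda'}e_{U'}\,g\,e_Ue_\lambda\ne0$, then $g\in P'wP$ for some $w\in N$
with ${}^w(L,\lambda)=(L',\lambda')$.
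\end{lemma}

\begin{proof}
By the Bruhat decomposition we may take $g\in N$, and after conjugating
$(P,L,\lambda)$ we may take $g=1$. We have $e_{U'}=e_{U'}e_{L\cap U'}$, and
cuspidality gives $e_{L\cap U'}e_\lambda=0$ unless $L\subseteq L'$. By symmetry
$L=L'$, and then $\lambda=\lambda'$.
\end{proof}

\subsection{Quadratic unipotent characters}
Let $s_{n_+,n_-}\in\Sp_{2n}(q)$ be the element $s$ of Theorem~C, and let
$\zeta$ be the character of order $2$ of $\GL_1(q)$. The following is Lusztig's
description of the corresponding series. For the degrees and the parameters see
also \cite[\S13.7 and p.~464]{Ca}.

\begin{theorem}[{\cite{Lu}}]\label{thm:lusztig}
For $t=(t_+,t_-)\in\mathbb Z_{\ge0}^2$ put $m_\pm=t_\pm(t_\pm+1)$,
$m=m_++m_-$ and $Q_\pm=q^{2t_\pm+1}$.
\begin{enumerate}
\item[(a)] The series $\cE(G_m,s_{m_+,m_-})$ contains a unique cuspidal
character $E_t$. The integer $|G_m|/E_t(1)$ is a product of powers of $2$, of
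$q$ and of numbers $q^j+1$.
\item[(b)] The characters of $G_{m+1}$ obtained by Harish-Chandra induction from
$E_t\otimes1$ and $E_t\otimes\zeta$ each have two irreducible constituents. The
ratios of their degrees are $Q_+$ and $Q_-$, respectively.
\item[(c)] The series $\cE(G_n,s_{n_+,n_-})$ is the union, over the $t$ with
$m_\pm\le n_\pm$, of the Harish-Chandra series of
$E_t\otimes1^{\otimes(n_+-m_+)}\otimes\zeta^{\otimes(n_--m_-)}$.
\end{enumerate}
\end{theorem}

We also need Schur elements. Let $\bs_\alpha$ be the Schur element of a
partition $\alpha$ for the Iwahori--Hecke algebra of type $A$ with parameter
$q$. Let $\bs_{\alpha,\beta}(Q)$ be that of a bipartition for type $B$ with
parameters $(Q,q)$. By \cite[Theorem 3.2]{CJ}, there are integers $r$ and
$h_x$ such that
\begin{equation}\label{eq:schur}
\frac{\bs_{\alpha,\beta}(Q)}{\bs_\alpha\bs_\beta}
=q^{r}\prod_{x\in\alpha}(1+q^{h_x}Q)\prod_{x\in\beta}(1+q^{h_x}Q^{-1}),
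\end{equation}
where $x$ runs through the boxes of the Young diagrams.

\subsection{Unipotent blocks}

\begin{theorem}\label{thm:unip}
Let $\ell\nmid q$ be odd. Brou\'e's conjecture holds, over $\cO$ and over $k$,
for the unipotent $\ell$-blocks of
\begin{enumerate}
\item[(a)] $\GL_n(q)$ \cite[Theorem 7.20]{CR};
\item[(b)] $\GU_n(q)$, if $-q$ has even order modulo $\ell$
\cite[Theorem C]{DVV1}, \cite[\S4.6]{DVV2};
\item[(c)] $\SO_{2n+1}(q)$, if $q$ has odd order modulo $\ell$
\cite[\S6]{DVV2}.
\end{enumerate}
\end{theorem}

For $\ell\mid q-1$, parts (b) and (c) are contained in \cite[\S\S9--10]{Li},
since the condition imposed there on the core of the block is then empty.

\section{Intertwining operators}\label{s:inter}

From here until \S\ref{ss:final}, $\ell$ is an odd linear prime. Thus
\begin{equation}\label{eq:linear}
\ell\nmid q^j+1\qquad\text{for all }j\ge0.
\end{equation}
We fix $q^{1/2}\in\cO^\times$ and use it to form square roots of powers of $q$.

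\subsection{Subgroups and idempotents}\label{ss:idem}
Fix $n_\pm$ and $t$ with $m_\pm\le n_\pm$. Put $a_\pm=n_\pm-m_\pm$,
$a=a_++a_-$, $G=G_n$ and $E=E_t$. Write the natural module of $G$ as
\[
Y\perp\langle y_{\pm1},\dots,y_{\pm a}\rangle,\qquad (y_i,y_j)=\delta_{i,-j},
\]
where $Y$ is the natural module of $G_m$. The standard Borel subgroup fixes a
flag that begins with $y_a,y_{a-1},\dots,y_1$. The two factors of
$S=\GL_{a_+}(q)\times\GL_{a_-}(q)$ act on $\langle y_1,\dots,y_{a_+}\rangle$
and $\langle y_{a_++1},\dots,y_a\rangle$, and dually on the $y_{-i}$. Let
$P=(G_m\times S)U$ be the standard parabolic subgroup with Levi complement
$G_m\times S$.

By Theorem~\ref{thm:lusztig}(a) and \eqref{eq:linear}, $E$ has defect zero.
Choose a primitive idempotent $\epsilon$ of the matrix algebra $\cO G_me_E$, so
that $\epsilon\cO G_m\epsilon=\cO\epsilon$. Let $f=e^S_{(1,-1)}$, where
$(1,-1)$ is viewed as a pair of scalar matrices. We define
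\[
e=\epsilon f e_U,\qquad \cH=e\cO Ge.
\]
The three factors of $e$ commute with each other and with $S$.

Let $W_r$ be the group of signed permutations of $r$ letters. Put
$\cW=W_{a_+}\times W_{a_-}\le W_a$ and $\fS=\fS_{a_+}\times\fS_{a_-}\le\cW$.
For $w\in\cW$ let $\dot w\in G$ send $y_i$ to $y_{w(i)}$ and act on $Y$ by the
scalar $\pm1$ that makes the determinant $1$. The map $w\mapsto\dot w$ is a
homomorphism, and its image centralizes $G_m$.

We normalize these elements using $G_{m+1}$. Let $Z$ and $Z^-$ be the unipotent
radicals of the standard and the opposite parabolic subgroups of $G_{m+1}$ with
Levi complement $G_m\times\GL_1(q)$. Let $\dot\sigma$ be the lift of the sign
change. With $\rho_+=1$ and $\rho_-=\zeta$, put $c=\epsilon e_{\rho_\pm}e_Z$ and
$\theta=|Z|^{1/2}c\dot\sigma c$. By Lemma~\ref{lem:mackey}, $c$ and $\theta$
span $cKG_{m+1}c$, which has dimension $2$. Among the elements of $Z^-$ only
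$1$ lies in the standard parabolic subgroup, so
\[
\theta^2=\sum_{u\in Z^-}cuc\in c+K\theta .
\]
Hence $\theta$ takes values $\kappa$ and $-\kappa^{-1}$ on the two constituents
$\chi_1,\chi_2$ of Theorem~\ref{thm:lusztig}(b). The coefficient of $1$ in
$\theta$ vanishes, so $\chi_1(1)\kappa=\chi_2(1)\kappa^{-1}$. Therefore there
is a sign $\delta_\pm$ with
\begin{equation}\label{eq:rankone}
\sum_{u\in Z^-}cuc=c+\delta_\pm\big(Q_\pm^{1/2}-Q_\pm^{-1/2}\big)\theta .
\end{equation}
We do not need to know these signs. Let $\delta$ be the linear character of
$\cW$ which is trivial on $\fS$ and equals $\delta_\pm$ on the change of one
sign in $W_{a_\pm}$. Set
\[
[w]=\delta(w)\,q^{l(w)/2}\,\dot w\qquad(w\in\cW),
\]
where $l(w)$ is the length of the image of $\dot w$ in the Weyl group of $G$.
For $w\in\fS$, this is an element of $\cO S$ that does not depend on $t$.

\subsection{Cuspidal data}
A composition $\mu=(\mu_1,\dots,\mu_h)$ refining $(a_+,a_-)$ cuts
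$\{1,\dots,a\}$ into intervals $I_1,\dots,I_h$. We call the first $h_+$ of
them, which cover $\{1,\dots,a_+\}$, \emph{plus intervals}, and the other $h_-$
\emph{minus intervals}. Let $S_\mu=\prod_i\GL_{\mu_i}(q)\le S$ and
$L_\mu=G_m\times S_\mu$. Let $L_\mu U_\mu$ be the standard parabolic subgroup
and put $V_\mu=U_\mu\cap S$, so that $U_\mu=UV_\mu$.

The cuspidal characters of $\GL_r(q)$ are labelled by the orbits of length $r$
of the $q$-power map on $\overline{\mathbb F}_q^\times$, and duality inverts
the label. Let $\cX$ be the set of pairs $x=(\mu,\rho)$ where
$\rho=\rho_1\otimes\dots\otimes\rho_h$ is a cuspidal irreducible character of
$S_\mu$ such that $\rho_i$ is labelled by an $\ell$-element if $i\le h_+$, and
by the negative of an $\ell$-element if $i>h_+$. For $x\in\cX$ put
\[
d_x=e_\rho e_{V_\mu}\in KSf,\qquad c_x=e\,d_x=\epsilon e_\rho e_{U_\mu}.
\]
Every irreducible character of a group $S_\nu$ lies in a Harish-Chandra series,
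and $f$ annihilates $e_\rho e_{V_\mu}$ for the cuspidal pairs outside $\cX$.
Hence
\begin{equation}\label{eq:full}
e_{V_\nu}f\in\sum KS_\nu\,d_x\,KS_\nu ,
\end{equation}
the sum being over the $x=(\mu,\rho)\in\cX$ with $\mu$ refining $\nu$.

We record two properties of $x\in\cX$.
\begin{itemize}
\item[(P1)] If $i\le h_+<j$, then $\rho_i$ is neither $\rho_j$ nor its dual.
Indeed the labels have odd and even order, respectively.
\item[(P2)] If $\rho_i$ is self-dual, then $\mu_i=1$ and $\rho_i$ is $1$ or
$\zeta$. Indeed an $\ell$-element $\eta$ with $\eta^{q^j}=\eta^{-1}$ is trivial
by \eqref{eq:linear}.
\end{itemize}

Let $\Omega=W_{h_+}\times W_{h_-}$. This is a Coxeter group whose simple
reflections are the transpositions $(i,i+1)$ with $i\ne h_+$ and the sign
changes $\sigma_+$ at $1$ and $\sigma_-$ at $h_++1$. For $v\in\Omega$ define the
composition $v\mu$ by $(v\mu)_{|v(i)|}=\mu_i$. With the convention
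$I_{-i}=-I_i$, let $v_\mu\in\cW$ map each interval $I_i$ of $\mu$ increasingly
onto the interval $I_{v(i)}$ of $v\mu$. Then
\[
(v'v)_\mu=v'_{v\mu}v_\mu ,
\]
and $\dot v_\mu$ takes the positive roots of $L_\mu$ to those of $L_{v\mu}$.
Put $vx=(v\mu,{}^{\dot v_\mu}\rho)\in\cX$. Thus $v$ permutes the $\rho_i$ and
dualizes those at which it changes the sign. The intertwiners are
\[
\theta_{v,x}=c_{vx}\,[v_\mu]\,c_x\in eKGe .
\]

An element of $N$ conjugating $(L_\mu,E\otimes\rho)$ to
$(L_{\mu'},E\otimes\rho')$ is, modulo $L_{\mu'}$, a signed permutation of the
intervals. By (P1) it takes plus intervals to plus intervals. So
Lemma~\ref{lem:mackey} gives, for $x'=(\mu',\rho')\in\cX$ and $g\in G$,
\begin{equation}\label{eq:support}
c_{x'}\,g\,c_x\ne0\ \Longrightarrow\
g\in U_{\mu'}L_{\mu'}\dot v_\mu U_\mu\ \text{ for some $v\in\Omega$ with }
vx=x'.
\end{equation}

\subsection{Generators}
For $i=(i_+,i_-)$ with $0\le i_\pm\le a_\pm$, let $\nu(i)$ be the composition
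$(i_+,a_+-i_+,i_-,a_--i_-)$. Let $w_i\in\cW$ map its first and third intervals
increasingly onto their negatives and fix the other two pointwise. The $w_i$
represent the double cosets $\fS\backslash\cW/\fS$. Put $T_i=e[w_i]e\in\cH$.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[(a)] $\cH=\sum_i\cO S\,T_i\,\cO S$.
\item[(b)] Let $\nu=\nu(i)$. Then $T_i=T_ie_{V_\nu}$, and
$T_ig={}^{\dot w_i}g\,T_i$ for $g\in S_\nu$.
\item[(c)] If $x=(\mu,\rho)\in\cX$ and $\mu$ refines $\nu(i)$, then
$T_id_x=\theta_{v,x}$, where $v\in\Omega$ is given by $v_\mu=w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $ege\ne0$. By \eqref{eq:full} for $\nu=(a_+,a_-)$, some element $g'$
of $SgS$ has $c_{x'}g'c_x\neq0$ for some $x,x'\in\cX$. By \eqref{eq:support},
$g\in P\dot w_iP$ for some $i$. Since $\dot w_i$ centralizes $G_m$ and
$\epsilon\cO G_m\epsilon=\cO\epsilon$, we get $ege\in\cO S\,T_i\,\cO S$.

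(b) The involution $\dot w_i$ normalizes $S_\nu$. It takes each root
$\varepsilon_j-\varepsilon_{j'}$ of $V_\nu$ to a root
$\varepsilon_j+\varepsilon_{j''}$ of $U$. Hence
$T_i=T_ie_{V_\nu}=e_{V_\nu}T_i$, and (b) follows.

(c) Conjugation by $\dot w_i$ takes $V_\mu\cap S_\nu$ to $V_{v\mu}\cap S_\nu$.
So the previous line gives $T_id_x=d_{vx}T_id_x=\theta_{v,x}$.
\end{proof}

\subsection{Relations}
Fix $x=(\mu,\rho)\in\cX$. The parabolic subgroups with Levi complement $L_\mu$
are the groups $L_\mu U_C$, where $C$ is a chamber of $\mathbb R^h$ for the
walls $\xi_i=0$ and $\xi_i=\pm\xi_j$, and the roots of $U_C$ are those positive
on $C$. We have $U_\mu=U_{C_0}$ for $C_0=\{0<\xi_1<\dots<\xi_h\}$. Call a wall
$\xi_i=\pm\xi_j$ \emph{mixed} if $i\le h_+<j$. The other walls are the
reflecting hyperplanes of $\Omega$. Put
\[
J(C,C')=|U_C:U_C\cap U_{C'}|^{1/2}\,\epsilon e_\rho\,e_{U_C}e_{U_{C'}} .
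\]
Note that $\epsilon e_\rho$ commutes with every $e_{U_C}$.

Suppose that $C$ and $C'$ are adjacent across a wall $H$. Let $M_H\supset L_\mu$
be the Levi subgroup whose roots are those vanishing on $H$. Then $U_C=U_HZ$
and $U_{C'}=U_HZ^-$, where $M_H$ normalizes $U_H$, and $Z,Z^-$ are opposite
unipotent radicals in $M_H$. With $c=\epsilon e_\rho e_Z$ we obtain
\begin{equation}\label{eq:adjacent}
J(C,C')J(C',C)=e_{U_H}\sum_{u\in Z^-}cuc .
\end{equation}
The term $u=1$ is $J(C,C)$. Apply Lemma~\ref{lem:mackey} in $M_H$ and use (P1):
\emph{the other terms vanish unless the reflection in $H$ lies in $\Omega$ and
fixes $x$.}

\begin{lemma}\label{lem:chain}
If every wall that separates $C'$ from both $C$ and $C''$ is mixed, then
$J(C,C')J(C',C'')=J(C,C'')$.
\end{lemma}

\begin{proof}
Suppose first that there is no such wall. Then every root of $U_{C'}$ is a root
of $U_C$ or of $U_{C''}$, so $U_{C'}=(U_{C'}\cap U_C)(U_{C'}\cap U_{C''})$.
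Hence $e_{U_C}e_{U_{C'}}e_{U_{C''}}=e_{U_C}e_{U_{C''}}$, and the indices
multiply.

In general we use induction on the number of walls between $C'$ and $C''$. Let
$C_1$ be adjacent to $C'$ across one of these walls, say $H$. Then
$J(C',C'')=J(C',C_1)J(C_1,C'')$, and the triple $(C,C_1,C'')$ again satisfies
the hypothesis. So it suffices to show that $J(C,C')J(C',C_1)=J(C,C_1)$. If $H$
does not separate $C$ from $C'$, this is the first case. Otherwise $H$ is
mixed. Then $J(C,C')=J(C,C_1)J(C_1,C')$ by the first case, and
$J(C_1,C')J(C',C_1)=J(C_1,C_1)$ by \eqref{eq:adjacent}.
\end{proof}

\begin{proposition}\label{prop:rel}
Let $x=(\mu,\rho)\in\cX$, let $v\in\Omega$, and let $\sigma$ be a simple
reflection of $\Omega$.
\begin{enumerate}
\item[(a)] $\theta_{1,x}=c_x$, and
$\theta_{v,x}\,g={}^{\dot v_\mu}g\,\theta_{v,x}$ for $g\in S_\mu$.
\item[(b)] If $\sigma v$ is longer than $v$ in $\Omega$, then
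$\theta_{\sigma,vx}\theta_{v,x}=\theta_{\sigma v,x}$.
\item[(c)] If $\sigma x\ne x$, then
$\theta_{\sigma,\sigma x}\theta_{\sigma,x}=c_x$.
\item[(d)] If $\sigma x=x$, then
$\theta_{\sigma,x}^2=c_x+\gamma\,\theta_{\sigma,x}$. Here
$\gamma=Q_\pm^{1/2}-Q_\pm^{-1/2}$ if $\sigma=\sigma_\pm$. If $\sigma$ is a
transposition, $\gamma$ is an element of $KS_\mu$ depending only on $S$, $x$
and $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is clear. As $\dot v_\mu$ keeps the positive roots of $L_\mu$ positive,
\[
\theta_{v,x}=\delta(v_\mu)\,\dot v_\mu\,J(v^{-1}C_0,C_0).
\]
Consequently, for $v'\in\Omega$ and $v''=v'v$,
\begin{equation}\label{eq:product}
\theta_{v',vx}\theta_{v,x}=\delta(v''_\mu)\,\dot v''_\mu\,
J(v''^{-1}C_0,v^{-1}C_0)\,J(v^{-1}C_0,C_0).
\end{equation}
Under the hypothesis of (b), no reflecting hyperplane of $\Omega$ separates
$v^{-1}C_0$ from both $C_0$ and $(\sigma v)^{-1}C_0$. So (b) follows from
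Lemma~\ref{lem:chain}.

By \eqref{eq:product}, the product in (c) and (d) is
$\Pi=J(C_0,\sigma C_0)J(\sigma C_0,C_0)$. Let $\sigma$ be a transposition. Then
$C_0$ and $\sigma C_0$ are adjacent, and $Z,Z^-\le S$ in \eqref{eq:adjacent}.
This gives (c). If $\sigma x=x$, the nonzero terms with $u\ne1$ have
$u\in ZS_\mu\dot\sigma_\mu Z$. They add up to $\gamma\theta_{\sigma,x}$, where
$\gamma\in KS_\mu$ is computed inside $S$.

Now let $\sigma=\sigma_\pm$ be the sign change at $j$, where $j=1$ or
$j=h_++1$. Let $C_1$ be the chamber obtained from $C_0$ by moving $\xi_j$ to the
front of the chain $\xi_1<\dots<\xi_h$. Only mixed walls separate $C_0$ from
$C_1$, and $\sigma C_0$ from $\sigma C_1$. Lemma~\ref{lem:chain} therefore gives
\[
\Pi=J(C_0,C_1)\cdot J(C_1,\sigma C_1)J(\sigma C_1,C_1)\cdot J(C_1,C_0).
\]
The chambers $C_1$ and $\sigma C_1$ are adjacent across $\xi_j=0$. If
$\sigma x\ne x$, the middle factor is $J(C_1,C_1)$ by \eqref{eq:adjacent}, and
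$\Pi=c_x$. If $\sigma x=x$, then (P2) shows that $\mu_j=1$ and that $\rho_j$ is
$1$ or $\zeta$, according as $\sigma$ is $\sigma_+$ or $\sigma_-$. So
$M_H=G_{m+1}\times\prod_{i\ne j}\GL_{\mu_i}(q)$. By \eqref{eq:adjacent} and
\eqref{eq:rankone}, the middle factor is
\[
J(C_1,C_1)+\big(Q_\pm^{1/2}-Q_\pm^{-1/2}\big)\,
\delta_\pm\dot\sigma_\mu J(\sigma C_1,C_1).
\]
Finally, $J(C_0,C_1)\dot\sigma_\mu=\dot\sigma_\mu J(\sigma C_0,\sigma C_1)$, so
Lemma~\ref{lem:chain} yields
\[
J(C_0,C_1)\,\delta_\pm\dot\sigma_\mu J(\sigma C_1,C_1)\,J(C_1,C_0)
=\delta_\pm\dot\sigma_\mu J(\sigma C_0,C_0)=\theta_{\sigma,x}.
\]
This proves (d).
\end{proof}

\section{Comparison of Hecke algebras}\label{s:compare}

In this section we prove Theorem~B. Apply the constructions of
Section~\ref{s:inter} to $G_{n_+}$ with the data $(n_+,0)$ and $(t_+,0)$, and
to $G_{n_-}$ with the data $(0,n_-)$ and $(0,t_-)$. Taking tensor products, we
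obtain $e'$, $\cH'=e'\cO G'e'$, $T'_i$ and $\theta'_{v,x}$ for
$G'=G_{n_+}\times G_{n_-}$.

The objects $S$, $f$, $\cX$ and $d_x$ are the same for $G'$ as for $G$, and so
are the conjugations by $\dot w_i$ and $\dot v_\mu$ on the groups $S_\nu$ and
$S_\mu$. The parameters $Q_\pm$ are also the same. Hence Lemma~\ref{lem:gen}
and Proposition~\ref{prop:rel} hold for $G'$, \emph{with the same coefficients
$\gamma$}.

\begin{proof}[Proof of Theorem B]
Let $KS$ act diagonally, on both sides, on the algebra $eKGe\times e'KG'e'$. Put
\[
\Theta_{v,x}=(\theta_{v,x},\theta'_{v,x}),\qquad
\cD=\sum_{v,x}KS\,\Theta_{v,x}\,KS .
\]
We show that $\cD$ is the graph of the required isomorphism. If $v$ has no sign
change, then $v_\mu\in\fS$ and
\begin{equation}\label{eq:unsigned}
\Theta_{v,x}=d_{vx}[v_\mu]d_x\cdot(e,e'),\qquad d_{vx}[v_\mu]d_x\in KS .
\end{equation}

\emph{Step 1: $\cD$ is closed under multiplication.}
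Consider $\Theta_{v',x'}\,y\,\Theta_{v,x}$ with $y\in KS$. We may replace $y$ by
$d_{x'}yd_{vx}$. By Lemma~\ref{lem:mackey} in $S$, this is a linear combination
of elements $g\,d_{x'}[u_{v\mu}]d_{vx}$, where $g\in S_{\mu'}$, $u$ has no sign
change and $uvx=x'$. In view of \eqref{eq:unsigned} and
Proposition~\ref{prop:rel}(a), it suffices to show that every product of
composable $\Theta$'s lies in $\sum_{v,x}KS_{v\mu}\Theta_{v,x}$.

By Proposition~\ref{prop:rel}(b) and induction, we need only treat
$\Theta_{\sigma,vx}\Theta_{v,x}$ with $\sigma$ simple. If $\sigma v$ is longer
than $v$, it equals $\Theta_{\sigma v,x}$. Otherwise
$\Theta_{v,x}=\Theta_{\sigma,\sigma vx}\Theta_{\sigma v,x}$, and by
Proposition~\ref{prop:rel}(c) and (d) the product is $\Theta_{\sigma v,x}$ or
$\Theta_{\sigma v,x}+\gamma\Theta_{v,x}$.

\smallskip
\emph{Step 2: $(T_i,T_i')\in\cD$ for all $i$.}
Let $\nu=\nu(i)$. By \eqref{eq:full} we can write
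$e_{V_\nu}f=\sum g\,d_x\,g'$, a finite sum with $g,g'\in KS_\nu$ and
$x=(\mu,\rho)$, $\mu$ refining $\nu$. Lemma~\ref{lem:gen}(b) and (c), applied to
both groups, give
\[
(T_i,T'_i)=\sum{}^{\dot w_i}g\;\Theta_{v,x}\,g'\in\cD ,
\]
where $v_\mu=w_i$ in each term. By Lemma~\ref{lem:gen}(a), $\cD$ now projects
onto each of the two factors.

\smallskip
\emph{Step 3: $\cD$ is a graph.}
For $y\in eKGe$ let $\tau(y)$ be the coefficient of $1$ in $y$, divided by the
coefficient of $1$ in $\epsilon e_U$. Define $\tau'$ in the same way for $G'$.
The bilinear forms $\tau(y_1y_2)$ and $\tau'(y_1y_2)$ are nondegenerate.

We claim that $\tau(y)=\tau'(y')$ for all $(y,y')\in\cD$. If $v$ has a sign
change, then $KS\,\theta_{v,x}KS$ is supported on $P\dot v_\mu P\ne P$, so
$\tau$ vanishes on it, and likewise for $\tau'$. If $v$ has no sign change, we
use \eqref{eq:unsigned} and note that for $y\in KS$ both $\tau(ye)$ and
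$\tau'(ye')$ are the coefficient of $1$ in $yf$. This proves the claim.

If $(y,0)\in\cD$, then Steps 1 and 2 give $\tau(y\cdot eKGe)=0$, so $y=0$.
Similarly $(0,y')\in\cD$ forces $y'=0$.

\smallskip
Thus $\cD$ is the graph of a $K$-algebra isomorphism $eKGe\to e'KG'e'$. It
commutes with both actions of $S$ and sends $T_i$ to $T_i'$. By
Lemma~\ref{lem:gen}(a) it maps $\cH$ onto $\cH'$.
\end{proof}

\section{Brou\'e's conjecture for $\SO_{2n+1}(q)$ at linear primes}
\label{s:broue}

We now turn the isomorphism of Theorem~B into a splendid Morita equivalence,
and deduce Theorem~A.

\subsection{A relative trace}
Since $e$ commutes with $S$, we can form
\[
z=\sum_{g\in G/S}geg^{-1}\in Z(\cO G).
\]

\begin{proposition}\label{prop:trace}
Let $\chi$ lie in the Harish-Chandra series of
$E\otimes1^{\otimes a_+}\otimes\zeta^{\otimes a_-}$. Then the central character
of $\chi$ takes a value in $\cO^\times$ at $z$.
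\end{proposition}

\begin{proof}
The value is $|G:S|\,\chi(e)/\chi(1)$. Let
$x_0=((1^a),1^{\otimes a_+}\otimes\zeta^{\otimes a_-})$ and $c=c_{x_0}$. Let
$B_S$ be the standard Borel subgroup of $S$, and put $P_0=(G_m\times B_S)U$.

For $x_0$ we have $\Omega=\cW$, and this group fixes $x_0$. The elements
$\theta_{w,x_0}$ span $cKGc$ by \eqref{eq:support}. They are invertible in
$cKGc$ by Proposition~\ref{prop:rel} and have disjoint supports, so they form a
basis. Those with $w\in\fS$ span a copy of $d_{x_0}KSd_{x_0}$, which is the
Iwahori--Hecke algebra of $S$ (twist by $\zeta\circ\det$ on the second factor).
By Proposition~\ref{prop:rel}, $cKGc$ is therefore the Iwahori--Hecke algebra
of type $B_{a_+}\times B_{a_-}$ with parameters $(Q_+,q)$ and $(Q_-,q)$. The
coefficient of $1$ is a multiple of its standard trace.

Let $(\alpha^\pm,\beta^\pm)$ be the two bipartitions labelling the restriction
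of $\chi$ to $cKGc$. Expressing the coefficient of $1$ in terms of characters
gives the usual degree formula
\[
\chi(1)=|G:P_0|\,E(1)\prod_\pm\bs_{\alpha^\pm,\beta^\pm}(Q_\pm)^{-1}.
\]

Let $V$ afford $\chi$. By \eqref{eq:support}, $c_xV=0$ for $x\ne x_0$. So all
constituents of the $KS$-module $eV$ lie in the Harish-Chandra series of $x_0$,
and their multiplicities are found by restricting $cV$ to $d_{x_0}KSd_{x_0}$.
In type $B_r$, the restriction to type $A_{r-1}$ of the module labelled by
$(\alpha,\beta)$ is induced from $\alpha\otimes\beta$
\cite[\S\S6.1, 9.1]{GP}. The corresponding character of $\GL_r(q)$ is thus
Harish-Chandra induced from $\GL_{|\alpha|}(q)\times\GL_{|\beta|}(q)$. Its
degree is the index of a Borel subgroup divided by $\bs_\alpha\bs_\beta$. Hence
\[
\chi(e)=\dim eV=|S:B_S|\prod_\pm(\bs_{\alpha^\pm}\bs_{\beta^\pm})^{-1}.
\]
Combining the two formulas, we find
\[
\frac{|G:S|\,\chi(e)}{\chi(1)}=|U|\cdot\frac{|G_m|}{E(1)}\cdot
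\prod_\pm\frac{\bs_{\alpha^\pm,\beta^\pm}(Q_\pm)}
{\bs_{\alpha^\pm}\bs_{\beta^\pm}} .
\]
By Theorem~\ref{thm:lusztig}(a) and \eqref{eq:schur}, the right side is a
product of integral powers of $2$, of $q$ and of numbers $q^j+1$. It is a unit
by \eqref{eq:linear}.
\end{proof}

\subsection{The Morita equivalence}

\begin{proof}[Proof of Theorem C]
Let $t$ vary subject to $m_\pm\le n_\pm$, and write $e_t$ and $z_t$ for $e$ and
$z$. By \eqref{eq:full}, a character that does not vanish on $e_t$ has cuspidal
support $(L_\mu,E_t\otimes\rho)$ with $(\mu,\rho)\in\cX$. Hence
$e_t\in\cO Ge_s^G$, and no irreducible character is nonzero on two different
$e_t$.

Let $b$ be a block idempotent of $\cO Ge_s^G$. The block contains a character of
$\cE(G,s)$. By Theorem~\ref{thm:lusztig}(c) and Proposition~\ref{prop:trace},
some $z_tb$ is a unit of the local ring $Z(\cO Gb)$. Then every irreducible
character of $b$ is nonzero on $e_t$, so $e_{t'}b=0$ for $t'\ne t$. We obtain a
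decomposition into orthogonal central idempotents
\[
e_s^G=\sum_tb_t,\qquad e_t\in\cO Gb_t,\qquad z_t\in Z(\cO Gb_t)^\times .
\]
Applying this to the two factors of $G'$ gives $e^{G'}_{(1,-1)}=\sum_tb'_t$,
with the same index set and the same properties.

Fix $t$. As $z$ is invertible, $e$ generates $\cO Gb_t$ as a two-sided ideal.
So $\cO Gb_t$ is Morita equivalent to $\cH$, and likewise $\cO G'b_t'$ to
$\cH'$. Identify $\cH$ with $\cH'$ by Theorem~B. Then
\[
M=\cO Ge\otimes_{\cH}e'\cO G'
\]
induces a Morita equivalence between $\cO Gb_t$ and $\cO G'b'_t$. Since the
identification respects $S$, we have $eM\cong e'\cO G'$ as
$(\cO S,\cO G')$-bimodules.

Consider the bimodule maps
\[
\cO Gb_t\longrightarrow\cO Ge\otimes_{\cO S}e\cO G\longrightarrow\cO Gb_t ,
\]
where the first is $y\mapsto\sum_{g\in G/S}yge\otimes eg^{-1}$ and the second is
multiplication. Their composite is multiplication by the unit $z$. Tensoring
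with $M$ shows that $M$ is a direct summand of
$\cO Ge\otimes_{\cO S}e'\cO G'$. It is therefore a direct summand of
\[
\cO G\otimes_{\cO S}\cO G'\cong
\operatorname{Ind}_{\Delta S}^{G\times G'}\cO ,
\]
so the equivalence is splendid.

It remains to sum over $t$ and to twist by the linear character of $G'$
attached to the central element $(1,-1)$ of its dual group. This character has
order at most $2$. So twisting is a splendid Morita equivalence, and it takes
$e^{G'}_{(1,-1)}$ to $e_1^{G'}$.
\end{proof}

\subsection{Brou\'e's conjecture}\label{ss:final}

\begin{proof}[Proof of Theorem A]
Take a block of $\cO G_ne_s^{G_n}$ with abelian defect groups, where $s$ is a
semisimple $\ell'$-element of $\Sp_{2n}(q)$. Centralizers of semisimple
elements in the algebraic group $\Sp_{2n}$ are connected. By
Theorems~\ref{thm:BDR} and~\ref{thm:BP}, we may replace our block by a block of
$\cO Le_s^L$ with abelian defect groups, where
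\[
L=G_{n_++n_-}\times\prod_i\GL_{r_i}(q^{d_i})\times\prod_j\GU_{r_j}(q^{d_j}).
\]
The component of $s$ for the first factor is $s_{n_+,n_-}$, and the other
components are central. After twisting by a linear character of $\ell'$-order,
we may assume that these other components are trivial. The block is a tensor
product of blocks of the factors.

Let $\ell$ be odd. The blocks of the general linear and unitary factors are
unipotent, and $-q^{d_j}$ has even order modulo $\ell$. So
Theorem~\ref{thm:unip}(a) and (b) apply to them. By Theorem~C, the block of the
first factor is splendidly Morita equivalent to a tensor product of unipotent
blocks of $G_{n_+}$ and $G_{n_-}$. It satisfies the conjecture by
Theorems~\ref{thm:BP} and~\ref{thm:unip}(c). Hence so does the whole tensor
product.

Let $\ell=2$. Then $s$ has odd order, so $n_-=0$ and the block of $L$ is
unipotent. It is the principal block by \cite[Theorem 21.14]{CE}, so $L$ has
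abelian Sylow $2$-subgroups. For odd $q$, the Sylow $2$-subgroups of
$\SO_3(q)\cong\operatorname{PGL}_2(q)$ and of $\operatorname{SL}_2(q)$ are
non-abelian. This forces $n_+=0$ and all $r_i=r_j=1$. Then $L$ is abelian, and
its block is its own Brauer correspondent.

All these equivalences are defined over $\cO$ and reduce to equivalences over
$k$. This completes the proof.
\end{proof}

\end{document}
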